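\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,stmaryrd,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\X}{\mathfrak X}
\newcommand{\Sh}{\mathsf S}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator*{\Res}{Res}

\title{Complete systems of multi-level loop equations for $\beta$-corners processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove multi-level loop equations of every order for discrete and continuous $\beta$-corners processes, for all $\beta>0$. The discrete equations hold for Jack and Macdonald interactions, for any sequence of horizontal and vertical steps, and with free or fixed boundary levels. The equations of Dimitrov and Knizel are the first members of our hierarchies, and a single identity yields both their discrete equations and the dynamical loop equation of Gorin and Huang. We also determine which equations characterize the law. In the discrete setting the first order suffices. In the continuous setting with at least three levels the equations of Dimitrov and Knizel have extra solutions, which we classify, and the next order eliminates all of them.
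\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Preface}
Fix $\theta=\beta/2>0$, integers $1\le k\le N$ and $-\infty\le a_-<a_+\le\infty$. Let $\mathcal G$ be the set of arrays $y=(y^k,\dots,y^N)$ with $y^j\in(a_-,a_+)^j$ and $y^{j+1}_i<y^j_i<y^{j+1}_{i+1}$. Writing $\Delta$ for the Vandermonde product, set
\begin{equation}\label{rho}
\rho(y)=\Delta(y^N)\,\Delta(y^k)^{2\theta-1}\prod_{j=k}^{N-1}\Big(\Delta(y^j)^{2-2\theta}\prod_{a=1}^j\prod_{b=1}^{j+1}|y^j_a-y^{j+1}_b|^{\theta-1}\Big).
\end{equation}
The levels $k,\dots,N$ of a \emph{continuous $\beta$-corners process} have density proportional to $\rho(y)\prod_ie^{-N\theta V(y^N_i)}$ on $\mathcal G$. \emph{Discrete $\beta$-corners processes} are lattice analogues built from skew Jack polynomials.

Dimitrov and Knizel \cite{DK21} found loop equations for both models, extending the single-level equations of \cite{BoGu,BGG,N} and the two-level equations of \cite{DK19}. They applied them to global fluctuations in \cite{DK24}. Gorin and Huang \cite{GH} introduced \emph{dynamical loop equations}, which describe one transition from a deterministic level; see \cite{HXX} for a recent use of such identities. Nekrasov equations for several interacting groups of particles are developed in \cite{BoGoGu}. How the equations of \cite{DK21} and \cite{GH} are related algebraically is left open in \cite[Section 1.2.1]{DK21}.

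In this paper we extend the discrete equations of \cite{DK21} to the interactions of Macdonald processes, and we embed the discrete and the continuous equations in infinite hierarchies. We identify the common source of the multi-level and dynamical equations. Finally, we prove converse statements, which show that the new continuous equations are strictly stronger than the known ones. All results are exact identities or uniqueness statements at finite size; we do not study large $N$ asymptotics.

\subsection{Main results}
We write $\ii ab=[a,b]\cap\mathbb Z$.

\subsubsection{Discrete setting}
Let $x\mapsto[x]$ be an odd entire function with derivative $1$ at the origin, positive on $(0,\infty)$, and with no zero other than $0$ in a strip $|\operatorname{Im}x|<2\delta$. The main examples are $[x]=x$ (the Jack case) and $[x]=\sinh(\hbar x)/\hbar$ (the Macdonald case, with $q=e^{-2\hbar}$ and $t=q^\theta$). Let $\Gamma$ be a positive continuous solution of $\Gamma(x+1)=[x]\Gamma(x)$ on $(0,\infty)$.

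Fix $n\ge0$ and declare each $j\in\ii1n$ \emph{horizontal} or \emph{vertical}. Fix nonempty finite intervals $P_0,\dots,P_n\subset\mathbb Z$. We require $P_j=P_{j-1}$ for vertical $j$. For horizontal $j$, each endpoint of $P_j$ must exceed the corresponding endpoint of $P_{j-1}$ by $0$ or $1$. A \emph{configuration} consists of integers $\lambda^j_p$, for $j\in\ii0n$ and $p\in P_j$, weakly decreasing in $p$, such that
\[
\lambda^j_p\ge\lambda^{j-1}_p\ge\lambda^j_{p+1}\quad(j\text{ horizontal}),\qquad \lambda^j_p-\lambda^{j-1}_p\in\{0,1\}\quad(j\text{ vertical},\ p\in P_j).
\]
Here $\lambda^j_p=+\infty$ for $p<\min P_j$ and $\lambda^j_p=-\infty$ for $p>\max P_j$. The particles are $\ell^j_p=\lambda^j_p-p\theta$, $p\in P_j$. For $p\in\bigcup_jP_j$ fix \emph{walls} $\alpha_p\in\mathbb Z\cup\{-\infty\}$ and $\omega_p\in\mathbb Z\cup\{\infty\}$. The state space $\X$ is the set of configurations with $\alpha_p\le\lambda^j_p\le\omega_p$ whenever $p\in P_j$. We assume it is finite and nonempty, and put
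\[
\Pi(z)=\prod_{p:\,\alpha_p>-\infty}[z-\alpha_p+p\theta]\prod_{p:\,\omega_p<\infty}[z-\omega_p-1+p\theta].
\]

The interaction is $W(\ell)=I_0(\ell^0)\prod_{j=1}^nI_j(\ell^{j-1},\ell^j)$, where $I_j=I^h$ or $I^v$ according to the type of $j$, and
\begin{align*}
I_0(x)&=\prod_{p<q}\frac{\Gamma(x_p-x_q+1)\Gamma(x_p-x_q+\theta)}{\Gamma(x_p-x_q)\Gamma(x_p-x_q+1-\theta)},\qquad
I^v(x,x+e)=\prod_{p<q}\frac{[x_p+\theta e_p-x_q-\theta e_q]}{[x_p-x_q]},\\
I^h(x,y)&=\prod_{p<q}[y_p-y_q]\prod_{p<q}\frac{\Gamma(x_p-x_q+1-\theta)}{\Gamma(x_p-x_q+\theta)}\prod_{p<q}\frac{\Gamma(x_p-y_q)}{\Gamma(x_p-y_q+1-\theta)}\prod_{p\le q}\frac{\Gamma(y_p-x_q+\theta)}{\Gamma(y_p-x_q+1)}.
\end{align*}
Each product runs over the particles that exist. All arguments are positive, so for fixed $\lambda$ the weight $W$ is positive and continuous in $\theta>0$.

We encode a configuration by a filling $T$ of $\mathbb Z^2$. The box $b=(p,a)$ has \emph{content} $c(b)=a-p\theta$ and carries the \emph{letter}
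\[
T(b)=\min\{j:\lambda^j_p\ge a\}\in\ii0{n+1},\qquad\min\emptyset=n+1.
\]
Let $\mathcal B$ be the finite set of boxes whose letter is not constant on $\X$. Let $\mathcal M\subseteq\{|\operatorname{Im}z|<\delta\}$ be an open set containing $c(\mathcal B)$, and let $\phi_0,\dots,\phi_{n+1}$ be arbitrary holomorphic functions on $\mathcal M$. We consider the complex measure $W(\ell)\Phi(\ell)$, where
\[
\Phi(\ell)=\prod_{b\in\mathcal B}\phi_{T(b)}(c(b)).
\]
If $\phi_{j+1}(x)/\phi_j(x)=w_j(x-1)/w_j(x)$, then $\Phi$ is proportional to $\prod_{j,p}w_j(\ell^j_p)$. Zeros are allowed. In particular, $\phi_0\equiv0$ fixes the level $\ell^0$ at its smallest possible value, and $\phi_{n+1}\equiv0$ fixes $\ell^n$ at its largest.

Put $Q_j(z)=\prod_{p\in P_j}[z-\ell^j_p]$. We say that particle $p$ \emph{stays} in a vertical step $j$ if $\ell^j_p=\ell^{j-1}_p$, and \emph{moves} otherwise. To each letter $j$ we attach an observable $\Lambda_j$ and constants $\kappa_j$ and $c_{j,r}$, $r\ge0$:
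\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c|c}
j&\Lambda_j(z)&\kappa_j&c_{j,r}\\\hline
0&\dfrac{Q_0(z+\theta-1)}{Q_0(z-1)}&1&\displaystyle\prod_{i=1}^r\frac{[1-i\theta]}{[i\theta]}\\
\text{horizontal}&\dfrac{Q_j(z-\theta)Q_{j-1}(z+\theta-1)}{Q_j(z-1)Q_{j-1}(z)}&\dfrac{[\theta]}{[1-\theta]}&\mathbf 1\{r\le1\}\\
\text{vertical}&\displaystyle\prod_{p\text{ stays}}\frac{[z-\ell^j_p-\theta][z-\ell^j_p+\theta-1]}{[z-\ell^j_p][z-\ell^j_p-1]}&\dfrac{[1]}{[1-\theta]}&\displaystyle\prod_{i=1}^r\frac{[1+(i-1)\theta]}{[i\theta]}\\
n+1&\dfrac{Q_n(z-\theta)}{Q_n(z)}&1&\displaystyle\prod_{i=1}^r\frac{[1-i\theta]}{[i\theta]}
\end{array}
\]
Let $\Sh$ be a formal variable with $\Sh f(z)=f(z-\theta)\Sh$, and define $D_m(z;\ell)$ by
\begin{equation}\label{Miura}
\sum_{m\ge0}D_m\Sh^m=\mathcal D_0\mathcal D_1\cdots\mathcal D_{n+1},\qquad\mathcal D_j=\sum_{r\ge0}c_{j,r}\big(\phi_j(z)\Lambda_j(z)\Sh\big)^r.
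\end{equation}
Let $D_m^\circ$ be the same expression with every $\Lambda_j$ replaced by $1$, and set
\[
R_m=\frac{[\theta]}{[1-\theta]}(D_m-D_m^\circ),\qquad\text{so that}\qquad R_1=\sum_{j=0}^{n+1}\kappa_j\phi_j\,(\Lambda_j-1).
\]
At $\theta=1$ we have $\mathcal D_0=\mathcal D_{n+1}=1$ and $\Lambda_1=\dots=\Lambda_n=1$, so $D_m=D_m^\circ$. Hence $R_m$ has a limit as $\theta\to1$ with $\lambda$ fixed, which we take as its definition at $\theta=1$.

\begin{theorem}\label{T1}
For every $\theta>0$ and $m\ge1$ the function
\[
\prod_{r=0}^{m-1}\Pi(z-r\theta)\cdot\sum_{\ell\in\X}W(\ell)\Phi(\ell)R_m(z;\ell)
\]
is holomorphic on $\{z:\ z,z-\theta,\dots,z-(m-1)\theta\in\mathcal M\}$.
\end{theorem}

\begin{remark}
The four equations of \cite[Theorems 2.1 and 2.3]{DK21}, two for $\theta\ne1$ and two for $\theta=1$, are instances of the case $m=1$, $[x]=x$, with horizontal steps only; see Section \ref{S31}. We deduce Theorem \ref{T1} from a more general first-order identity, Proposition \ref{P}. In Section \ref{S32} we show that the dynamical loop equation \cite[Theorem 1.1]{GH}, with its arbitrary conformal map, is the case of that proposition with one vertical step and a fixed initial level.
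\end{remark}

Our second result is a converse. Its assumption on $\Pi$ holds for all $\theta>0$ in the model of \cite{DK21}, and in every model when $\theta$ is irrational.

\begin{theorem}\label{T2}
Let $\theta>0$ and assume that $\Pi$ has no zero in $c(\mathcal B)$. Let $\mu:\X\to\mathbb C$ be such that $\Pi(z)\sum_\ell\mu(\ell)\Phi(\ell)R_1(z;\ell)$ has no real poles for every choice of polynomials $\phi_0,\dots,\phi_{n+1}$. Then $\mu$ is a constant multiple of $W$.
\end{theorem}

Several ingredients of Theorem \ref{T1} come from earlier work. Products of the form \eqref{Miura}, and \eqref{cMiura} below, are the Miura transformations of corner vertex algebras, found by Proch\'azka and Rap\v c\'ak \cite{PR} and $q$-deformed by Harada, Matsuo, Noshita and Watanabe \cite{HMNW}. The latter paper obtains the higher currents from products of the first one, and we follow this idea. Observables in several variables go back to Nekrasov's higher $qq$-characters \cite{N}; see also \cite{NT}. The encoding by letters and contents is suggested by \cite{FHSSY}. Changing one letter is the string move of \cite{DK21}, and the idea of treating $z$ as an extra particle appears in \cite{GH}.

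\subsubsection{Continuous setting}
We allow a potential $V_j$ on each level and write $\mathcal V(y)=\sum_{j,i}V_j(y^j_i)$. Let $G_j(z)=\sum_i(z-y^j_i)^{-1}$ for $j\in\ii kN$. Put $\nu=(1-\theta)/\theta$, $\nu_k=\nu_{N+1}=\nu$, and $\nu_j=1$ for $j\in\ii{k+1}N$. With $u_j=\theta^{-1}\sum_{i=k}^{j-1}V_i'$, define
\[
J_k=-G_k,\qquad J_j=-\nu(G_j-G_{j-1})-u_j\quad(k<j\le N),\qquad J_{N+1}=G_N-u_{N+1}.
\]
The coefficients of the pseudo-differential operator $(\partial_z+J_k)^{\nu_k}\cdots(\partial_z+J_{N+1})^{\nu_{N+1}}$ are
\begin{equation}\label{cMiura}
\mathcal L_m=\sum_{r_k+\dots+r_{N+1}=m}\ \prod_{j=k}^{N+1}\binom{\nu_j}{r_j}\cdot(\partial_z+J_k)^{r_k}\cdots(\partial_z+J_{N+1})^{r_{N+1}}1.
\end{equation}
Let $\mathcal L_m^\circ$ be the same expression with all $G_j$ set to zero, and put $\W_m=\nu^{-1}(\mathcal L_m-\mathcal L_m^\circ)$. This is a polynomial in $\nu$, the $u_j$, the $G_j$ and their derivatives, so it is also defined at $\theta=1$. It is homogeneous of weight $m$ when $u_j$, $G_j$ and $\partial_z$ have weight one, and each monomial involves some $G_j$. Let $\mathsf p(z)$ be the product of the factors $z-a_\pm$ over the finite endpoints.

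\begin{theorem}\label{T3}
Let $\theta>0$, let $V_k,\dots,V_N$ be holomorphic on an open set $U\supseteq[a_-,a_+]\cap\mathbb R$, and assume that $\rho e^{-\mathcal V}$ is integrable on $\mathcal G$. For every $m\ge2$ the function
\begin{equation}\label{cLoop}
\mathsf p(z)^{m-1}\int_{\mathcal G}\W_m(z;y)\,e^{-\mathcal V(y)}\rho(y)\,dy
\end{equation}
extends holomorphically from $U\setminus[a_-,a_+]$ to $U$.
\end{theorem}

\begin{remark}\label{RW2}
We have $\mathcal L_1=\mathcal L_1^\circ$ and
$\mathcal L_2=\frac12\mathcal L_1^2-\frac12\sum_j\nu_jJ_j^2+\sum_j\nu_j\big(\sum_{i<j}\nu_i+\frac{\nu_j-1}2\big)J_j'$. Summation by parts gives
\begin{equation}\label{W2}
-2\theta\W_2=\theta G_k^2+\theta G_N^2+(1-\theta)\sum_{j=k+1}^N(G_j-G_{j-1})^2-\sum_{j=k}^N\big(\theta(\nu_j+\nu_{j+1})G_j'+2V_j'G_j\big).
\end{equation}
For $V_j=\mathbf 1\{j=N\}N\theta V$ this is the observable $\mathfrak S$ of \cite[Theorem 1.5]{DK21}. That theorem is the case $m=2$ on a bounded interval. To obtain its cumulant form, add terms $-t_{j,f}/(v_{j,f}-x)$ to $V_j(x)$, normalize the measure, integrate against $dz/(z-v)$, and differentiate once in each $t_{j,f}$ at zero. Higher constraints of this kind are known in physics for conformal multi-matrix models \cite{KMMMP}.
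\end{remark}

Now let $a_\pm$ be finite. We say that a finite positive measure $\mu$ on the closure $\overline{\mathcal G}$ \emph{satisfies the equations of order $m$} if $\mathsf p(z)^{m-1}\int\W_m(z;y)e^{-\mathcal V(y)}\mu(dy)$ extends to an entire function for all polynomials $V_k,\dots,V_N$. A \emph{chamber} is a connected component of the set of $y\in\mathcal G$ whose coordinates are all distinct. If $N-k\le1$ there is one chamber. If $N-k\ge2$ there are several, since $y^{N-2}_1$ and $y^N_2$ can occur in either order.

\begin{theorem}\label{T4}
Let $\theta>0$, let $a_\pm$ be finite, and let $\mu$ be a finite positive measure on $\overline{\mathcal G}$.
\begin{enumerate}
\item[(a)] The measure $\mu$ satisfies the equations of order $2$ if and only if $\mu=\sum_Cc_C\mathbf 1_C\,\rho\,dy$, where $C$ runs over the chambers and $c_C\ge0$ are constants.
\item[(b)] The measure $\mu$ satisfies the equations of orders $2$ and $3$ if and only if it is a constant multiple of $\rho\,dy$.
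\end{enumerate}
\end{theorem}

Thus, with three or more levels, the equations of \cite[Theorem 1.5]{DK21} do not determine the $\beta$-corners process, even if a potential is allowed on every level. Order three is exactly where the hierarchy becomes complete. Characterization by loop equations has recently been studied by Bourgade and Huang \cite{BH} in a different setting, that of the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ processes.

\subsection*{Outline}
Theorem \ref{T1} is proved in Section \ref{S2}. In Section \ref{S3} we recover the equations of \cite{DK21} and \cite{GH} and prove Theorem \ref{T2}. Section \ref{S4} contains the proofs of Theorems \ref{T3} and \ref{T4}.

\section{General setup and the equations}\label{S2}
This section is devoted to Theorem \ref{T1}. Until the last step of its proof $\theta$ is irrational, so that distinct boxes have distinct contents.

\subsection{Preliminary computations}
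In terms of the filling $T$, the conditions defining a configuration are as follows. The letters weakly increase in $p$ and in $a$. The boxes $(p,a)$ and $(p+1,a)$ never share a horizontal letter. The boxes $(p,a)$ and $(p,a+1)$ never share a vertical letter.

Fix $T\in\X$ and a box $b=(p,a)$, and put $s=c(b)$. Let $T_i$ be the filling obtained by writing the letter $i$ in $b$. Let $J$ be the set of $i$ for which $T_i$ satisfies the above conditions. Each neighbor of $b$ imposes one inequality on $i$, so $J$ is an interval. Passing from one $T_i$ to another moves some particles of index $p$ between $s-1$ and $s$.

If $b\in\mathcal B$, then $\alpha_p<a\le\omega_p$, and so $T_i\in\X$ for all $i\in J$. If $b\notin\mathcal B$ and $|J|\ge2$, then some $T_i$ violates a wall. In that case $a=\alpha_p$ or $a=\omega_p+1$, and so $\Pi(s)=0$.

\begin{lemma}\label{L1}
The function $\Lambda_j(z;T)$ has at most a simple pole at $s$. It has no pole there unless $j\in J\setminus\{T(b)\}$.
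\end{lemma}

\begin{proof}
A denominator of $\Lambda_j$ vanishes at $s$ only if $\lambda^{j-1}_p=a$ or $\lambda^j_p=a-1$. For vertical $j$, particle $p$ must also stay. The two cases exclude each other, so the pole is at most simple.

Suppose $\lambda^{j-1}_p=a$. Then $T(b)<j\le T(p,a+1)$, and the second inequality is strict for vertical $j$. So only the box $(p+1,a)$ can prevent $j\in J$. If it does, then $\lambda^j_{p+1}=a$ for horizontal $j$, and $\lambda^{j-1}_{p+1}=a$ otherwise. For vertical $j$, particle $p+1$ then stays. In each case a numerator factor $[z-\ell_{p+1}-\theta]$ cancels the pole.

Suppose $\lambda^j_p=a-1$. Then $T(p,a-1)\le j<T(b)$, and the first inequality is strict for vertical $j$. So only the box $(p-1,a)$ can prevent $j\in J$. If it does, then $\lambda^{j-1}_{p-1}=a-1$ for horizontal $j$, and $\lambda^j_{p-1}=a-1$ otherwise. For vertical $j$, particle $p-1$ then stays. Now a factor $[z-\ell_{p-1}+\theta-1]$ cancels the pole.
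\end{proof}

Put $d_j=\theta$ for horizontal $j$, $d_j=1$ for vertical $j$, and $d_0=d_{n+1}=1-\theta$. Define
\[
\gamma(x)=\frac{[x+1][x-\theta][x+\theta-1]}{[x]},\qquad
g_{ij}(x)=\begin{cases}\gamma(x),&i>j,\\ [x-d_j][x+d_j],&i=j,\\ \gamma(-x),&i<j.\end{cases}
\]
Note that $g_{ij}(x)=g_{ji}(-x)$.

\begin{lemma}\label{L2}
Let $b\in\mathcal B$. For all $i,j\in J$ and every letter $l$,
\begin{align}
\Lambda_l(z;T_i)\,g_{lj}(z-s)&=\Lambda_l(z;T_j)\,g_{li}(z-s),\label{ex1}\\
W(T_i)\Res_{z=s}\kappa_j\Lambda_j(z;T_i)&=-W(T_j)\Res_{z=s}\kappa_i\Lambda_i(z;T_j).\label{ex2}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} The levels $l-1$ and $l$ of $T_i$ depend on $i$ only through the sign of $i-l$. Hence the same is true of $\Lambda_l(z;T_i)$. Write $x=z-s$. If $l,l+1\in J$, then $\Lambda_l(z;T_l)/\Lambda_l(z;T_{l+1})$ equals
\[
\frac{[x][x+\theta-1]}{[x-1][x+\theta]},\qquad\frac{[x][x-\theta]}{[x-1][x+1-\theta]},\qquad\frac{[x][x+1]}{[x+\theta][x+1-\theta]}
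\]
for $l=0$, horizontal $l$ and vertical $l$, respectively. Each of these is $g_{ll}(x)/\gamma(-x)$. If $l-1,l\in J$, then $\Lambda_l(z;T_{l-1})/\Lambda_l(z;T_l)$ equals
\[
\frac{[x+1][x-\theta]}{[x][x+1-\theta]},\qquad\frac{[x+1][x+\theta-1]}{[x][x+\theta]},\qquad\frac{[x-\theta][x+\theta-1]}{[x][x-1]}
\]
for $l=n+1$, horizontal $l$ and vertical $l$, respectively. Each of these is $\gamma(x)/g_{ll}(x)$. This proves \eqref{ex1}.

Since $\gamma(x)/\gamma(-x)\to-1$ as $x\to0$, it follows from \eqref{ex1} and Lemma \ref{L1} that there are numbers $r_j$ with
\[
\Res_{z=s}\kappa_j\Lambda_j(z;T_i)=\operatorname{sgn}(i-j)\,r_j\qquad(i,j\in J).
\]
To prove \eqref{ex2} it remains to show that $r_j/W(T_j)$ is constant on the interval $J$.

\medskip\noindent{\bf Step 2.} Let $j,j+1\in J$. The configurations $T_j$ and $T_{j+1}$ differ only in $\ell^j_p$, which equals $s$ and $s-1$, respectively. Put
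\[
\hat Q(z)=\prod_{q\ne p}[z-\ell^j_q],\qquad u=[\theta]\frac{\hat Q(s-\theta)}{\hat Q(s)}.
\]
Each difference $s-\ell^j_q$ with $q\ne p$ is at most $-\theta$ or at least $1+\theta$. Thus $u>0$, and this is true for every $\theta>0$. For a vertical step $l\in\{j,j+1\}$ put
\[
Y_l=\prod_{q\ne p\text{ stays in step }l}\frac{[s-\ell^j_q+\theta-1]}{[s-\ell^j_q-1]}\prod_{q\ne p\text{ moves in step }l}\frac{[s-\ell^j_q]}{[s-\ell^j_q-\theta]}.
\]
By $\Gamma(x+1)=[x]\Gamma(x)$ and the oddness of $[\,\cdot\,]$, the ratio $I_j(T_j)/I_j(T_{j+1})$ equals
\[
\frac{\hat Q(s)\hat Q(s+\theta-1)}{\hat Q(s-1)\hat Q(s-\theta)},\qquad\frac{\hat Q(s)Q_{j-1}(s+\theta-1)}{\hat Q(s-1)Q_{j-1}(s)},\qquad Y_j
\]
for $j=0$, horizontal $j$ and vertical $j$. With $I_{n+1}=1$, the ratio $I_{j+1}(T_{j+1})/I_{j+1}(T_j)$ equals
\[
1,\qquad\frac{\hat Q(s+\theta-1)Q_{j+1}(s-\theta)}{\hat Q(s-\theta)Q_{j+1}(s-1)},\qquad Y_{j+1}
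\]
for $j=n$, horizontal $j+1$ and vertical $j+1$. We read $r_j$ from $\Lambda_j(z;T_{j+1})$ and $r_{j+1}$ from $\Lambda_{j+1}(z;T_j)$. In all cases the result is
\begin{equation}\label{rj}
r_j=u\,\frac{I_j(T_j)}{I_j(T_{j+1})},\qquad r_{j+1}=u\,\frac{I_{j+1}(T_{j+1})}{I_{j+1}(T_j)}.
\end{equation}
Therefore $r_j/r_{j+1}=W(T_j)/W(T_{j+1})$, as required.
\end{proof}

\subsection{Multi-level Nekrasov equations: first order}
The next statement allows any weight that treats the pair $(j,z)$ like the letter and content of one more box.

\begin{proposition}\label{P}
Let $\theta>0$ be irrational. For $T\in\X$ and $j\in\ii0{n+1}$ let $F(T;j,z)$ be holomorphic in $z\in\mathcal M$. Suppose that for all $T\in\X$ and $b\in\mathcal B$,
\begin{equation}\label{sym}
F(T_i;j,c(b))=F(T_j;i,c(b))\qquad(i,j\in J).
\end{equation}
Then the following function is holomorphic on $\mathcal M$:
\[
\Pi(z)\sum_{T\in\X}W(T)\sum_{j=0}^{n+1}\kappa_j\Lambda_j(z;T)F(T;j,z).
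\]
\end{proposition}

\begin{proof}
By Lemma \ref{L1} the double sum has only simple poles, located at contents of boxes. A pole at $c(b)$ with $b\notin\mathcal B$ is cancelled by $\Pi$. For $b\in\mathcal B$, group the configurations by their letters outside $b$. By Lemma \ref{L1} one group contributes the residue
\[
\sum_{i,j\in J}F(T_i;j,c(b))\,W(T_i)\Res_{z=c(b)}\kappa_j\Lambda_j(z;T_i).
\]
By \eqref{ex2} and \eqref{sym} the summand is antisymmetric in $(i,j)$, so the sum is zero.
\end{proof}

\subsection{Multi-level Nekrasov equations: all orders}
\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1.} Let $\theta$ be irrational. We claim that
\[
\mathcal O(z_1,\dots,z_m)=\prod_{r=1}^m\Pi(z_r)\sum_{T\in\X}W(T)\Phi(T)\sum_{j_1,\dots,j_m}\prod_{r=1}^m\kappa_{j_r}\phi_{j_r}(z_r)\Lambda_{j_r}(z_r;T)\prod_{r<r'}g_{j_rj_{r'}}(z_r-z_{r'})
\]
is holomorphic on $\mathcal M^m$. This function is symmetric. Its only possible singularities are simple poles on the hyperplanes $z_r=z_{r'}$ and $z_r=c(b)$, and symmetry excludes those of the first kind.

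Fix distinct non-real $z_2,\dots,z_m$ and letters $j_2,\dots,j_m$. By \eqref{ex1} the function
\[
F(T;j,z)=\Phi(T)\phi_j(z)\prod_{r=2}^m\Lambda_{j_r}(z_r;T)\,g_{j_rj}(z_r-z)
\]
satisfies \eqref{sym}. Proposition \ref{P}, applied on $\mathcal M\setminus\{z_2,\dots,z_m\}$, shows that the residue of $\mathcal O$ on $z_1=c(b)$ vanishes on a dense set, and hence identically. By symmetry the same holds for each $z_r$. This proves the claim.

\medskip\noindent{\bf Step 2.} Set $z_r=z-(r-1)\theta$. Since $\gamma(\theta)=0$, only the terms with $j_1\le\dots\le j_m$ survive. Multiply $\mathcal O$ by $([1-\theta]/[\theta])^m$ and divide it by $\prod_{r<r'}\gamma(-(r'-r)\theta)$, which is nonzero for irrational $\theta$. Pairs of distinct letters now contribute $1$. A block of $r$ equal letters $j$ receives the coefficient
\begin{equation}\label{block}
c_{j,1}^{\,r}\prod_{i=1}^r\prod_{d=1}^{i-1}\frac{g_{jj}(d\theta)}{\gamma(-d\theta)}.
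\end{equation}
For horizontal $j$ this vanishes when $r\ge2$. For $j\in\{0,n+1\}$ and for vertical $j$, the fraction in \eqref{block} equals
\[
\frac{[d\theta][(d+1)\theta-1]}{[(d+1)\theta][d\theta-1]}\qquad\text{and}\qquad\frac{[d\theta][d\theta+1]}{[(d+1)\theta][(d-1)\theta+1]},
\]
respectively. The product over $d$ telescopes, and \eqref{block} equals $c_{j,r}$ in every case. Hence $\prod_{r=0}^{m-1}\Pi(z-r\theta)\sum_\ell W\Phi D_m$ is holomorphic. As $D_m^\circ$ is holomorphic, the theorem follows for irrational $\theta$.

\medskip\noindent{\bf Step 3.} Let $\theta_0>0$ be rational, and let $\theta\to\theta_0$ through irrational values. In the coordinates $\lambda$ the set $\X$ does not depend on $\theta$, and $W\Phi$ is continuous in $\theta$. The functions $R_m$ converge locally uniformly away from a finite set of points, also when $\theta_0=1$. Cauchy's formula on small circles around these points shows that the limit of the functions in the theorem is holomorphic.
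\end{proof}

\section{Applications of the Nekrasov equations}\label{S3}
Here we compare our equations with the earlier ones, and then prove the discrete converse.

\subsection{Discrete $\beta$-corners and Macdonald processes}\label{S31}
Direct substitution gives the reversal identities
\begin{equation}\label{rev}
I_0(x)I^h(x,y)=I_0(y)I^h(y,x'),\qquad I_0(x)I^v(x,y)=I_0(y)I^v(y,x+1),
\end{equation}
where $x'_{p+1}=x_p-\theta$.

Take $[x]=x$, $n=N-k$, all steps horizontal, and $P_j=\ii1{k+j}$. Let the only finite walls be $\alpha_N=0$ and $\omega_1=M$. Then $\X$ is the state space of \cite{DK21}, with our level $j$ being their level $k+j$. In terms of the factors $H^t,H^b,I$ of \cite[Section 1.1]{DK21},
\[
I_0(x)=H^t(x)H^b(x),\qquad I^h(x,y)=I(y,x)H^t(y)/H^t(x),
\]
where $H^t$ is taken without its one-particle weights. So for $\phi_j=\phi_1^{k+j}$ the measure $W\Phi$ is proportional to that of \cite[Theorem 2.1]{DK21}.

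Here $\Pi(z)=(z+N\theta)(z-M-1+\theta)$. Theorem \ref{T1} with $m=1$ says that $\sum_j\kappa_j\phi_j\mathbb E\Lambda_j$ is holomorphic except for simple poles at the two zeros of $\Pi$. Subtracting the two principal parts gives the first equation of \cite[Theorem 2.1]{DK21}. For the second equation, use \eqref{rev} to read the levels from $N$ down to $k$. This gives the model with $P_j=\ii{j+1}N$, the same walls, and $\phi_j=\phi_2^{N+1-j}$. Finally, as $\theta\to1$ we have, for horizontal $j$,
\[
\kappa_j(\Lambda_j-1)\longrightarrow\sum_p\frac1{z-\ell^j_p-1}-\sum_p\frac1{z-\ell^{j-1}_p},
\]
and so the case $\theta=1$ gives \cite[Theorem 2.3]{DK21}.

\begin{remark}
Let $[x]=\sinh(\hbar x)/\hbar$. Up to one-particle factors, $I^h$ and $I^v$ are the skew Macdonald functions $P_{\lambda/\mu}$ of one variable and of one dual variable, multiplied by the ratio of the principal specializations of $Q_\lambda$ and $Q_\mu$; see the Pieri and evaluation formulas in \cite[Section VI.6]{Mac}. By \eqref{rev}, descending steps become ascending ones after a shift of coordinates. Our model therefore carries the interaction of a Macdonald process built from any finite sequence of such steps. We do not treat the Plancherel specialization.
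\end{remark}

\subsection{The dynamical loop equation}\label{S32}
Let $x_p=\mu_p-p\theta$ with integers $\mu_1\ge\dots\ge\mu_N$. Let $\mathsf b$ be conformal and $\psi_0,\psi_1$ holomorphic near $[x_N,x_1+\theta]$. Give $e\in\{0,1\}^N$ the weight
\[
\prod_{p<q}\frac{\mathsf b(x_p+\theta e_p)-\mathsf b(x_q+\theta e_q)}{\mathsf b(x_p)-\mathsf b(x_q)}\prod_p\psi_{e_p}(x_p).
\]
Up to a shift of coordinates, \cite[Theorem 1.1]{GH} states that the weighted sum of
\begin{equation}\label{dyn}
\psi_1(z)\prod_p\frac{\mathsf b(z+\theta)-\mathsf b(x_p+\theta e_p)}{\mathsf b(z)-\mathsf b(x_p)}+\psi_0(z)\prod_p\frac{\mathsf b(z)-\mathsf b(x_p+\theta e_p)}{\mathsf b(z)-\mathsf b(x_p)}
\end{equation}
has no pole at any $x_p$.

To derive this from Proposition \ref{P}, take $[x]=x$, a single vertical step, $P_0=P_1=\ii1N$, $\alpha_p=\mu_p$ and $\omega_p=\mu_p+1$. Then $\mathcal B=\{(p,\mu_p+1):p\in\ii1N\}$. Set $F=0$ if $j=0$ or if some box of $\mathcal B$ has the letter $0$. Otherwise $\ell^0=x$ and $\ell^1=x+e$, where $e_p=2-T(p,\mu_p+1)$. In this case put $x_0=z$, $e_0=2-j$, $K(v,w)=(\mathsf b(v)-\mathsf b(w))/(v-w)$, and
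\[
F(T;j,z+1)=(1-\theta)^{e_0}\prod_{p\ge1:\,e_p=0}\frac{z-x_p+1}{z-x_p+1-\theta}\ \prod_{p=0}^N\psi_{e_p}(x_p)\prod_{0\le p<q\le N}\frac{K(x_p+\theta e_p,x_q+\theta e_q)}{K(x_p,x_q)}.
\]
For irrational $\theta$ this is holomorphic for $z$ near each of $x_1,\dots,x_N$. At $z=x_p$ it is unchanged when $e_0$ and $e_p$ are exchanged, which is \eqref{sym}. The double sum in Proposition \ref{P}, evaluated at $z+1$, is exactly $I_0(x)$ times the weighted sum of \eqref{dyn}. Since $\Pi(x_p+1)\ne0$, we obtain the dynamical loop equation for irrational $\theta$, and for all $\theta>0$ by continuity.

\subsection{Proof of Theorem \ref{T2}}
{\bf Step 1.} We show that $\X$ is connected by unit moves of single particles. Apart from the walls, $\X$ is defined by constraints $\xi\ge\xi'-d$ between coordinates, with $d\in\{0,1\}$. The constraints with $d=0$ contain no directed cycle. The set $\X$ is closed under coordinatewise minima, so it suffices to connect distinct states $\lambda\ge\lambda'$.

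Start from a coordinate at which $\lambda>\lambda'$. If a constraint $\xi\ge\xi'-d$ is tight in $\lambda$ at this coordinate $\xi$, then $\lambda>\lambda'$ at $\xi'$ as well, and we pass to $\xi'$. Tight constraints cannot form a cycle, so we reach a coordinate that can be lowered by one. Repeating this leads to $\lambda'$.

A unit move changes the letter of one box $b=(p,a)\in\mathcal B$ between some $i$ and $i+1$. It is therefore enough to prove that $\mu/W$ takes the same value at $T_i$ and $T_{i+1}$.

\medskip\noindent{\bf Step 2.} Let $s=c(b)$ and $X_j=\kappa_j(\Lambda_j-1)$, understood as a limit if $\theta=1$. By Hermite interpolation we can make $\phi_j$ agree to high order with an arbitrary constant $t_{j,c}$ at each $c\in c(\mathcal B)$. The hypothesis gives the polynomial identity
\begin{equation}\label{poly}
\sum_{T'\in\X}\sum_l\mu(T')\Res_{z=s}X_l(z;T')\cdot t_{l,s}\prod_{b'\in\mathcal B}t_{T'(b'),c(b')}=0.
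\end{equation}
The pairs $(T',l)=(T_i,i+1)$ and $(T_{i+1},i)$ produce the same monomial. We claim that no other pair does.

Boxes of equal content form a chain that increases strictly in both coordinates, and letters weakly increase along it. Thus a pair $(T',l)$ with this monomial is determined by $l$, and $T'$ agrees with $T_i$ on the boxes of content other than $s$. Suppose $l>i+1$. Then in $T'$ the next box of $\mathcal B$ after $b$ in its chain carries the letter $i+1$. So the letters of $(p+1,a)$ and $(p,a+1)$ are at most $i+1$. By comparison with $T_{i+1}$, both equal $i+1$. The letter $i+1$ is thus repeated in both directions in $T_{i+1}$, which forces $i+1=n+1$ and contradicts $l>i+1$. In the same way $l<i$ forces $i=0$, again a contradiction. The claim follows, and \eqref{poly} yields
\begin{equation}\label{two}
\mu(T_i)\Res_{z=s}X_{i+1}(z;T_i)+\mu(T_{i+1})\Res_{z=s}X_i(z;T_{i+1})=0.
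\end{equation}

\medskip\noindent{\bf Step 3.} By Theorem \ref{T1}, equation \eqref{two} also holds for $W$. So it suffices to show that the second residue is nonzero. Approximate $\theta$ by irrational numbers. The residue is the limit of the sum of the residues of $X_i(z;T_{i+1})$ at the contents $c(b')$ that tend to $s$.

If $b'$ contributes, then Lemma \ref{L1} and $\Pi(s)\ne0$ show that $b'\in\mathcal B$, that $T_{i+1}(b')\ne i$, and that writing $i$ in $b'$ gives some $T'\in\X$. The pair $(T',T_{i+1}(b'))$ produces the monomial of Step 2, so $b'=b$. By \eqref{rj} the residue equals $uI_i(T_i)/I_i(T_{i+1})$, which is positive. \qed

\section{Continuous limits}\label{S4}
In this section $[x]=x$. We use two facts from \cite[Section 4.1 and Proposition 4.3]{DK21}, valid for finite $a_\pm$ and all $\theta>0$. First, $\rho$ is integrable on $\mathcal G$. Second, let $\ell$ have law proportional to $W$ in the model of Section \ref{S31} with $P_j=\ii1{k+j}$ and $M=\lfloor(a_+-a_-)L\rfloor$. Then $a_-+\ell/L$, with each level listed in increasing order, converges weakly as $L\to\infty$ to the law with density proportional to $\rho$.

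\subsection{Proof of Theorem \ref{T3}}
In Steps 1--3 the interval is bounded, and in Steps 1 and 2 we take $\theta\ne1$.

\medskip\noindent{\bf Step 1.} We form linear combinations of the $D_m$ that have a nontrivial limit. Number the letters $k,\dots,N+1$ and use the rescaled variable $z=a_-+x/L$, where $x$ is the lattice variable. Then $\Sh$ shifts $z$ by $h=-\theta/L$. Take
\[
\phi_j=\exp\sum_{i=k}^{j-1}\big(V_i(z)-V_i(z-1/L)\big),\qquad A_j=\phi_j\Lambda_j,
\]
so that $\Phi$ is proportional to $e^{-\mathcal V}$. Since $c_{j,r}=\binom{\nu_j}r$, replacing $\Sh$ by $-\Sh$ in \eqref{Miura} gives
\[
\sum_m(-1)^mD_m\Sh^m=(1-A_k\Sh)^{\nu_k}\cdots(1-A_{N+1}\Sh)^{\nu_{N+1}}.
\]
Let $\tau f(z)=f(z+h)$ and $\nabla_j=h^{-1}(A_j\tau-1)$. We have $(A_j\Sh)^rf=((A_j\tau)^rf)\Sh^r$. Expanding $1-\xi\Sh=(1-\Sh)-(\xi-1)\Sh$ binomially for a commuting variable $\xi$, and substituting $\xi=A_j\tau$, we get
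\[
(1-A_j\Sh)^{\nu_j}f=\sum_{r\ge0}\binom{\nu_j}r(\nabla_j^rf)\,(-h\Sh)^r(1-\Sh)^{\nu_j-r}.
\]
Apply this from right to left. With $\sigma=\sum_j\nu_j$ the result is
\[
\sum_m(-1)^mD_m\Sh^m=\sum_m\mathcal L_m^h\,(-h\Sh)^m(1-\Sh)^{\sigma-m},
\]
where $\mathcal L_m^h$ is \eqref{cMiura} with $\nabla_j$ in place of $\partial_z+J_j$. This relation is triangular, so $\mathcal L^h_m$ is a linear combination of $D_0,\dots,D_m$ with constant coefficients. By Theorem \ref{T1}, the function $\mathsf p_L(z)\sum_\ell We^{-\mathcal V}\mathcal L^h_m$ is holomorphic in a fixed neighborhood of $[a_-,a_+]$ for large $L$. Here $\mathsf p_L(z)=L^{-2m}\prod_{r=0}^{m-1}\Pi(x-r\theta)$, which tends to $\mathsf p(z)^m$.

\medskip\noindent{\bf Step 2.} Fix a contour around $[a_-,a_+]$ in this neighborhood. Near the contour, uniformly in the configuration and up to errors $O(L^{-2})$,
\[
\Lambda_k=1+\frac{\theta G_k}L,\quad\Lambda_j=1+\frac{(1-\theta)(G_j-G_{j-1})}L,\quad\Lambda_{N+1}=1-\frac{\theta G_N}L,\quad\phi_j=1+\frac{\theta u_j}L.
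\]
Thus $A_j=1+hJ_j+O(h^2)$, and Cauchy's estimates give $\mathcal L_m^h=\mathcal L_m+O(h)$. By Step 1 and weak convergence,
\[
\oint f(z)\,\mathsf p(z)^m\int_{\mathcal G}\mathcal L_m(z;y)e^{-\mathcal V}\rho\,dy\,dz=0
\]
for every polynomial $f$. Since $\mathcal L_m^\circ$ is holomorphic, the same holds with $\W_m$ in place of $\mathcal L_m$. That identity extends to $\theta=1$ by dominated convergence: $\log\rho$ is affine in $\theta$, so for $\theta$ near $1$ the density is bounded by the sum of its values at $\theta=1/2$ and $\theta=3/2$.

A function holomorphic on $U\setminus[a_-,a_+]$ is the sum of a function holomorphic on $U$ and a function holomorphic off $[a_-,a_+]$ that vanishes at infinity. The integrals above are the Laurent coefficients of the second summand. Hence $H(z)=\mathsf p(z)^m\int\W_me^{-\mathcal V}\rho\,dy$ extends holomorphically to $U$.

\medskip\noindent{\bf Step 3.} Let $z\downarrow a_+$ along the real axis. Since $\W_m$ has weight $m$, the quantity $(z-a_+)^m\W_m(z;y)$ is bounded uniformly in $y$. It tends to zero for each $y\in\mathcal G$. So $H(a_+)=0$, and likewise $H(a_-)=0$. Therefore $H/\mathsf p$, which is \eqref{cLoop}, is holomorphic.

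\medskip\noindent{\bf Step 4.} If the interval is unbounded, replace each infinite endpoint by $\pm R$ in the domain of integration, and call the resulting function $H_R$. Fix a closed disc in $U$ with real diameter $[x_1,x_2]$. For large $R$ the function $H_R$ is holomorphic on this disc, and $|H_R(z)|\le C|\operatorname{Im}z|^{-m}$ with $C$ independent of $R$. On the boundary circle $|(z-x_1)(z-x_2)|=(x_2-x_1)|\operatorname{Im}z|$. By the maximum principle, $((z-x_1)(z-x_2))^mH_R$ is uniformly bounded in the disc. Since $H_R$ converges to \eqref{cLoop} off the real axis, Vitali's theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{T4}}
We label the particles of all levels by a single index $a$, and write $\rho=\prod_{a<b}|y_a-y_b|^{\beta_{ab}}$.

\medskip\noindent{\bf Step 1.} We first restate the equations for smooth test functions. A \emph{linear statistic} is a function $S(y)=\sum_{j,i}v_j(y^j_i)$. Take statistics $S=(S_1,\dots,S_d)$, choose the potentials so that $\mathcal V=-t\cdot S$, and let $f=\mathsf p^{m-1}f_0$. For polynomial data put
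\[
P_m(y,t)=\frac1{2\pi\mathsf i}\oint f(z)\W_m(z;y)\,dz.
\]
This is a polynomial in $t$ of degree at most $m-1$. Its coefficients are linear combinations of divided differences, at the particles, of products of $f$ and derivatives of the functions $v_j$. The same formulas define $P_m$ for smooth data.

The equations of order $m$ say that $\int P_m(y,t)e^{t\cdot S}d\mu=0$ for all polynomial data. Differentiating at $t=0$ gives
\begin{equation}\label{weak}
\int\big(P_m(y,\nabla)\Psi\big)(S(y))\,\mu(dy)=0
\end{equation}
for polynomial $\Psi$. By polynomial approximation in $C^r$ with $r$ large, \eqref{weak} holds for all smooth $f_0$, $v_j$ and $\Psi$. We call the functions $F=\Psi(S)$ \emph{admissible}. The power sums of the levels separate the points of the compact set $\overline{\mathcal G}$. So each point has admissible cutoffs $\chi\ge0$ that equal $1$ near it and have arbitrarily small support.

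For $m=2$, computing residues in \eqref{W2} turns \eqref{weak} into
\begin{equation}\label{vir}
\int(X_fF+F\,\mathsf d_f)\,d\mu=0,\qquad X_f=\sum_af(y_a)\partial_{y_a},\quad\mathsf d_f=\sum_af'(y_a)+\sum_{a<b}\beta_{ab}\frac{f(y_a)-f(y_b)}{y_a-y_b},
\end{equation}
for admissible $F$ and smooth $f$ with $f(a_\pm)=0$. Conversely, \eqref{vir} implies the equations of order $2$.

\medskip\noindent{\bf Step 2.} For real $f$, the flow of $X_f$ applies one increasing diffeomorphism $\varphi_t$ of $[a_-,a_+]$ to all particles. It therefore preserves each chamber $C$, and
\[
\int_CF\rho\,dy=\int_CF(\varphi_ty)\prod_a\varphi_t'(y_a)\prod_{a<b}\Big(\frac{\varphi_t(y_a)-\varphi_t(y_b)}{y_a-y_b}\Big)^{\beta_{ab}}\rho(y)\,dy.
\]
The factor multiplying $\rho$ is smooth in $(t,y)$ up to the boundary. Differentiating at $t=0$ gives \eqref{vir} for $\mathbf 1_C\rho\,dy$. This proves sufficiency in (a). Sufficiency in (b) is Theorem \ref{T3}.

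\medskip\noindent{\bf Step 3.} Assume \eqref{vir}. We show that $\mu$-almost surely the particles are distinct and lie in $(a_-,a_+)$. Let $y^*\in\overline{\mathcal G}$, and let $\mathcal C$ be the set of all its particles located at a point $x_0$. Let $\eta$ be a smooth function equal to $1$ near $x_0$, which vanishes near the other particles and near any endpoint other than $x_0$.

Suppose first that $x_0\in(a_-,a_+)$ and $|\mathcal C|\ge2$. Near $y^*$ the functions $\bar y=|\mathcal C|^{-1}\sum_{a\in\mathcal C}y_a$ and $\zeta=\sum_{a\in\mathcal C}(y_a-\bar y)^2$ agree with admissible ones. For $F$ supported near $y^*$, subtract \eqref{vir} for the pair $(\eta,\bar yF)$ from \eqref{vir} for the pair $(x\eta,F)$. This gives
\begin{equation}\label{euler}
\int\Big(EF+F\big(\mathsf e+O(\sqrt\zeta)\big)\Big)d\mu=0,\qquad E=\sum_{a\in\mathcal C}(y_a-\bar y)\partial_{y_a},\quad\mathsf e=|\mathcal C|-1+\sum_{\{a,b\}\subseteq\mathcal C}\beta_{ab}.
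\end{equation}
If $x_0=a_\pm$ and $|\mathcal C|\ge1$, take $f=(x-x_0)\eta$. We obtain \eqref{euler} with $x_0$ in place of $\bar y$ and $|\mathcal C|$ in place of $|\mathcal C|-1$.

Near $y^*$ the polytope $\overline{\mathcal G}$ is a product of cones, one for each cluster of coinciding particles, and $\rho$ is comparable to a product of homogeneous functions on these cones. The radial integral for the cluster $\mathcal C$ is $\int_0r^{\mathsf e-1}dr$. Since $\rho$ is integrable, $\mathsf e>0$.

Now take $F=\chi\,\psi(\zeta/\varepsilon)$, where $\psi\in C_c^\infty(\mathbb R)$ and $\psi(0)=1$. We have $E\zeta=2\zeta$ and $E\chi=O(\sqrt\zeta)$. So as $\varepsilon\to0$ the integrand in \eqref{euler} converges boundedly to $\mathsf e\,\chi\,\mathbf 1\{\zeta=0\}$. Hence $\{\zeta=0\}$ is $\mu$-null near $y^*$. This set contains all nearby points with the same pattern of coincidences as $y^*$. There are finitely many patterns, and each is covered by countably many such neighborhoods, which proves the assertion.

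\medskip\noindent{\bf Step 4.} Near a point of a chamber, every coordinate $y_a$ agrees with a linear statistic. Also, for a bump function $\eta$ around particle $a$ we have $X_\eta=\partial_{y_a}$ and $\mathsf d_\eta=\partial_{y_a}\log\rho$. So \eqref{vir} gives $\int\partial_{y_a}(\rho F)\rho^{-1}d\mu=0$ for all smooth $F$ with small support. Thus the distribution $\rho^{-1}\mu$ is constant on each chamber. Together with Step 3 this proves (a).

\medskip\noindent{\bf Step 5.} Assume in addition the equations of order $3$. Since $\mathcal G$ is convex, it suffices to compare the constants $c_+$ and $c_-$ of two chambers that share a facet inside $\mathcal G$. Such a facet lies in a hyperplane $y_a=y_b$, where $a$ is on a level $i$ and $b$ is on a level $j\ge i+2$. Choose a point $y^*$ of the facet with no other coincidences. Then $\rho$ is smooth and positive near $y^*$. Let $x_0=y_a^*$ and let $\eta$ be as in Step 3.

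Take $f=\eta$, and define $S_1$ by $v_i=v_{i+1}=x\eta$, $v_j=-x\eta$, and $v_l=0$ for all other $l$. Level $i+1$ has no particle in the support of $\eta$, so $S_1=y_a-y_b$ near $y^*$.

We compute the coefficient of $t_1^2$ in $P_3$. By homogeneity, the terms of $\W_3$ that are quadratic in the $u_l$ are linear in the $G_l$ and contain no derivatives. They can therefore be read from the coefficient of $\xi^3$ in the commutative product $\prod_l(1+\xi J_l)^{\nu_l}$, and their sum is
\[
\sum_{l=k}^NG_l\,(u_{l+1}-u_l)(u_{l+1}+u_l-\bar u),\qquad\bar u=\sum_l\nu_lu_l.
\]
Near $x_0$ the part of $u_l$ that involves $t_1$ is $-t_1n_l/\theta$. Here $n_l=0$ for $l\le i$, $n_{i+1}=1$, $n_l=2$ for $i+2\le l\le j$, and $n_l=1$ for $l>j$. Only the particles $a$ and $b$ contribute residues. With $\bar n=\sum_l\nu_ln_l$, the coefficient of $t_1^2$ near $y^*$ is
\[
\theta^{-2}\big((1-\bar n)-(3-\bar n)\big)=-2\theta^{-2}.
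\]

Choose $\Psi$ so that $\Psi(S)=\varepsilon\psi(S_1/\varepsilon)\chi$, where $\psi\in C_c^\infty(-1,1)$, $\psi'(0)=1$, and the cutoff $\chi$ at $y^*$ is a function of $S_2,\dots,S_d$. Then \eqref{weak} becomes
\[
-2\theta^{-2}\int\varepsilon^{-1}\psi''\big((y_a-y_b)/\varepsilon\big)\,\chi\,d\mu=O(\varepsilon),
\]
because all other terms are bounded and supported where $|y_a-y_b|\le\varepsilon$. Letting $\varepsilon\to0$ gives
\[
(c_+-c_-)\int_{\{y_a=y_b\}}\chi\rho=0.
\]
The integral is positive, so $c_+=c_-$. This proves (b). \qed

\end{document}
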